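\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sz}{\mathsf z}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Weakly splittable representations]{Weakly splittable representations of affine Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible representations of degenerate affine Hecke-Clifford algebras on which the squares of the polynomial generators act semisimply, together with their characters, in every characteristic other than $2$ and with no integrality assumption. In particular we prove a conjecture of Wan. We do the same for the quantized algebras whenever $q^2\neq\pm1$.
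\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p\neq2$. A module over a symmetric group or an affine Hecke algebra of type A is called completely splittable when the Jucys-Murphy elements, or the polynomial generators, are diagonalizable on it. The irreducible ones are known from the work of Cherednik~\cite{C}, Kleshchev~\cite{K1}, Ram~\cite{Ra} and Ruff~\cite{Ru}. Kleshchev and Ram~\cite{KR} found their counterparts for simply laced quiver Hecke algebras.

For the degenerate affine Hecke-Clifford algebra of Nazarov~\cite{N}, the irreducible integral modules on which the polynomial generators $x_1,\ldots,x_n$ act semisimply were classified by Wan~\cite[Theorem 4.5]{Wa}, and independently for $p=0$ by Hill, Kujawa and Sussan~\cite{HKS}. Chen and Wan~\cite{CW} recently obtained the corresponding classification at roots of unity for the quantized algebra of Jones and Nazarov~\cite{JN}. Semisimple cyclotomic quotients are treated by Shi and Wan~\cite{SW}.

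Weight spaces, however, are defined by the squares $x_k^2$, and it is natural to require only that these act semisimply. We call such modules \emph{weakly splittable}. This is the condition used by Leclerc in \cite[Conjecture 52]{Le}, see \cite[Remark 4.6]{Wa}. It holds for all basic spin modules, which are not completely splittable once $n>p>0$. Wan found necessary conditions on the weights of an irreducible integral weakly splittable module, conjectured that they are sufficient, and proved this for $n=2,3$ \cite[\S7]{Wa}.

In this paper we extend the classification to all irreducible weakly splittable modules (Theorem~\ref{main}). We allow arbitrary eigenvalues, and we treat at the same time the quantized algebra, where $X_k+X_k^{-1}$ replaces $x_k^2$, under the customary assumption $q^2\neq\pm1$. In the degenerate case, an irreducible module turns out to be weakly splittable exactly when no weight has two equal nonzero entries in a row or three zeros in a row. This proves Wan's conjecture and shows that two of its four conditions suffice. The modules are indexed by equivalence classes $C$ of explicitly described words. Unless $q^4=-1$, the module attached to $C$ has $C$ as its set of weights, and its dimension is
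$$2^{\,n+d-\lfloor\gamma/2\rfloor}\,|C|,$$
where $d$ and $\gamma$ are read off from any word of $C$. The completely splittable modules of \cite{Wa,HKS,CW} are the integral ones with $d=0$. When $q^4=-1$ further weights occur, and we express their multiplicities through ranks of Temperley-Lieb Gram matrices.

We construct the modules over quiver Hecke superalgebras and transport them by the isomorphism of Kang, Kashiwara and Tsuchioka~\cite{KKT}. Our model is the construction in \cite{KR}, where the weights of a module form a commutation class. The new feature is that two equal letters of a weight can form a pair, and that a pair can travel along the weight by the move $0010\leftrightarrow0100$. Each pair contributes one exterior variable to the weight space. Linear independence of characters then shows that we have found all the modules, and the same argument proves the conjecture.

In the setting of \cite{Wa} we list the new modules explicitly (Theorem~\ref{list}). They come from completely splittable ones by two simple operations, apart from $p$ modules with a single weight for each $n>p>0$. For finite Hecke-Clifford algebras, and hence for spin symmetric groups, it follows that the basic spin module is the only irreducible weakly splittable module that can fail to be completely splittable (Theorem~\ref{finite}).

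Section~\ref{sec:alg} sets up the algebras and states what we use from \cite{KKT}. Section~\ref{sec:wt} derives the constraints on weights, and Section~\ref{sec:class} contains the constructions and the main theorem. The explicit list is in Section~\ref{sec:list}, and the finite algebras are treated in Section~\ref{sec:fin}.

\section{Affine Hecke-Clifford algebras}\label{sec:alg}

All modules are finite dimensional supermodules, and isomorphisms may be even or odd. An irreducible module has type \texttt{M} if it stays irreducible when the grading is forgotten, and type \texttt{Q} otherwise. We write $V\circledast V'$ for an irreducible constituent of the outer tensor product $V\boxtimes V'$ of irreducible modules. It equals $V\boxtimes V'$ if one factor has type \texttt{M}, and every irreducible module over a tensor product of two superalgebras has the form $V\circledast V'$ for unique $V,V'$; see \cite[\S12.2]{K2}.

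\subsection{The algebras}
The symbol $\HH_n$ stands for either of the following superalgebras. Both contain the Clifford algebra $\mathcal C_n$ on odd anticommuting generators $c_1,\ldots,c_n$ with $c_k^2=1$. The remaining generators are even.

In the \emph{degenerate case} they are the Coxeter generators $s_k$ of $S_n$ and commuting elements $x_1,\ldots,x_n$, with
$$s_kx_k=x_{k+1}s_k-1-c_kc_{k+1},\qquad s_kc_k=c_{k+1}s_k,\qquad x_kc_k=-c_kx_k.$$
Moreover $s_k$ commutes with $x_l,c_l$ for $l\neq k,k+1$, and $x_k$ commutes with $c_l$ for $l\ne k$. Put $z_k=x_k^2$.

In the \emph{quantum case} we fix $q\in\F^\times$ with $q^2\neq\pm1$ and set $\varepsilon=q-q^{-1}$. The generators are elements $T_k$ satisfying the braid relations and $T_k^2=\varepsilon T_k+1$, and commuting invertible elements $X_1,\ldots,X_n$, with
\begin{gather*}
T_kX_k=X_{k+1}T_k-\varepsilon(X_{k+1}+c_kc_{k+1}X_k),\\
T_kc_k=c_{k+1}T_k,\qquad X_kc_k=c_kX_k^{-1},
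\end{gather*}
and the same commutation rules as before. Put $z_k=X_k+X_k^{-1}$. In statements about both cases we write $x_k$ for $X_k$.

\begin{defn}
An $\HH_n$-module is \emph{weakly splittable} if $z_1,\ldots,z_n$ act semisimply on it, and \emph{completely splittable} if $x_1,\ldots,x_n$ do.
\end{defn}

For a word $\ui=i_1\cdots i_n\in\F^n$, let $M_{\ui}$ be the simultaneous generalized eigenspace of $z_1,\ldots,z_n$ in $M$ with eigenvalues $i_1,\ldots,i_n$. The words with $M_{\ui}\ne0$ are the \emph{weights} of $M$. Symmetric polynomials in the $z_k$ are central, so the weights of an irreducible module lie in one $S_n$-orbit.

\subsection{Colors}
We call the elements of $\F$, viewed as eigenvalues of the $z_k$, \emph{colors}. We write them as $\sz(\lambda)$ and use the following notation.
$$
\begin{array}{l|c|c|c|c}
 & \sz(\lambda) & \lambda^+ & \text{odd colors} & \text{ramified colors}\\ \hline
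\text{degenerate} & \lambda^2-1/4 & \lambda+1 & 0 & \sz(0)\\
\text{quantum} & 2(\lambda+\lambda^{-1})/(q+q^{-1}) & q^2\lambda & \pm2 & \sz(\pm1)
\end{array}
$$
A color which is not odd is \emph{even}, and $|i|\in\{0,1\}$ is the parity of $i$. Put $\rho(i)=1$ if $i$ is ramified and $\rho(i)=0$ otherwise. Two distinct colors are \emph{neighbors} if they are $\sz(\lambda)$ and $\sz(\lambda^+)$ for some $\lambda$. For $i\neq j$ set
$$a_{ij}=-2^{|i|+\rho(j)}\ \text{ if $i,j$ are neighbors},\qquad a_{ij}=0\ \text{ otherwise}.$$
The components of the resulting Dynkin diagram have types $A_\infty$, $B_\infty$, $C_\infty$, $A_l^{(1)}$, $A_{2l}^{(2)}$, $C_l^{(1)}$ and $D_l^{(2)}$.

There are at most two odd colors, and each has exactly one neighbor. This neighbor is even, except in the quantum case with $q^4=-1$. There the two odd colors form a component of the diagram, with $a_{ij}=a_{ji}=-2$. We call this the \emph{exceptional case}.

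\subsection{Quiver Hecke superalgebras}
Set $Q_{ii}=0$, and $Q_{ij}=1$ if $a_{ij}=0$. For neighbors $i,j$ set $Q_{ij}(u,v)=\tau_{ij}u^{-a_{ij}}+\tau_{ji}v^{-a_{ji}}$ with $\tau_{ij},\tau_{ji}\in\F^\times$.

Let $\beta$ be an $S_n$-orbit of words. The superalgebra $R_\beta$ of \cite[Definition 3.1]{KKT} is generated by orthogonal even idempotents $e(\ui)$, $\ui\in\beta$, with sum $1$, and by $y_1,\ldots,y_n,\psi_1,\ldots,\psi_{n-1}$. The element $y_ke(\ui)=e(\ui)y_k$ has parity $|i_k|$, and $\psi_ke(\ui)=e(s_k\ui)\psi_k$ has parity $|i_k||i_{k+1}|$. Write $i=i_k$, $j=i_{k+1}$ and $\sigma=(-1)^{|i||j|}$. The remaining relations, each to be multiplied on the right by $e(\ui)$, are
\begin{gather}
y_ky_l=(-1)^{|i||i_l|}y_ly_k\ \ (l\neq k),\qquad
\psi_ky_l=\sigma^{|i_l|}y_l\psi_k\ \ (l\neq k,k+1),\label{R1}\\
\psi_ky_{k+1}-\sigma y_k\psi_k=y_{k+1}\psi_k-\sigma\psi_ky_k=\delta_{ij},\label{R2}\\
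\psi_k^2=Q_{ij}(y_k,y_{k+1}),\qquad
\psi_k\psi_l=\sigma^{|i_l||i_{l+1}|}\psi_l\psi_k\ \ (|k-l|>1),\label{R3}
\end{gather}
and, with $\Delta=Q_{ij}(y_{k+2},y_{k+1})-Q_{ij}(y_k,y_{k+1})$,
\begin{multline}\label{R4}
\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k\\
=\begin{cases}
\Delta/(y_{k+2}-y_k)&\text{if $i_{k+2}=i$ is even},\\
\sigma(y_{k+2}-y_k)\,\Delta/(y_{k+2}^2-y_k^2)&\text{if $i_{k+2}=i$ is odd},\\
0&\text{if }i_{k+2}\neq i.
\end{cases}
\end{multline}
After rescaling the generators we may assume that $\tau_{ij}=1$ whenever $i$ is odd. The algebra has a PBW basis $\{\psi_wy_1^{m_1}\cdots y_n^{m_n}e(\ui)\}$, with one reduced expression chosen for each $w\in S_n$ \cite[\S3]{KKT}.

We only consider $R_\beta$-modules $N$ on which all $y_k$ are nilpotent. We put $N_{\ui}=e(\ui)N$, define weights as before, and set $\ch N=\sum_{\ui}(\dim N_{\ui})\,\ui$. The following is the form in which we use \cite[Theorems 3.13, 4.4, 5.4 and Corollary 4.8]{KKT}; see also \cite[\S5.3]{KL}.

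\begin{thm}[Kang-Kashiwara-Tsuchioka]\label{KKT}
Suppose that the words of $\beta$ have $\gamma$ odd entries. For suitable $\tau_{ij}$ there is a weight preserving bijection $M\leftrightarrow N$ between the isomorphism classes of irreducible $\HH_n$-modules with weights in $\beta$ and those of irreducible $R_\beta$-modules, such that:
\begin{enumerate}
\item $x_k$ is semisimple on $M$ if and only if $y_kN=0$;
\item $M$ is weakly splittable if and only if
\begin{equation}\label{ws}
y_k^{1+|i_k|}N_{\ui}=0\quad\text{for all $k$ and $\ui$};
\end{equation}
\item if $N$ has type \texttt{M}, then $\dim M_{\ui}=2^{n-\lfloor\gamma/2\rfloor}\dim N_{\ui}$, and $M$ has type \texttt{M} if and only if $\gamma$ is even.
\end{enumerate}
\end{thm}

Let us explain how this is read off from \cite{KKT}. After completion, $\HH_n$ is isomorphic to a quiver Hecke-Clifford superalgebra. On the generalized eigenspace of $x_1,\ldots,x_n$ with eigenvalues $\nu_1,\ldots,\nu_n$, the $k$th polynomial generator of that algebra is $x_k-\nu_k$ times an invertible power series. Choose one eigenvalue $\nu$ above each color, and let $e^\dagger$ be the sum of the corresponding idempotents. Then $e^\dagger$ generates the unit ideal, and the truncation by $e^\dagger$ is $R_\beta\otimes\mathcal C_\gamma$. Up to a scalar, $y_k$ is the $k$th polynomial generator, multiplied by $c_k$ if $i_k$ is odd.

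The bijection is $e^\dagger M=N\circledast U$, where $U$ is the irreducible $\mathcal C_\gamma$-module. This gives (1). It also gives (2), because $z_k-i_k$ is a unit times $(x_k-\nu_k)^{1+|i_k|}$. For (3), note that $U$ has dimension $2^{\lceil\gamma/2\rceil}$ and has type \texttt{M} exactly for even $\gamma$. Also $\dim M_{\ui}=2^{n-\gamma}\dim e^\dagger M_{\ui}$, since $c_k$ exchanges the two eigenvalues of $x_k$ above an even color.

\section{Weights of weakly splittable modules}\label{sec:wt}

In this section we find conditions on weights which will later prove to be sufficient. A \emph{factor} of a word consists of entries in consecutive positions. The \emph{subword} on a set of colors consists of all entries of these colors.

\subsection{Sparse modules}
\begin{defn}
A module over $\HH_n$ or $R_\beta$ is \emph{sparse} if none of its weights has a factor $ii$ with $i$ even or a factor $iii$ with $i$ odd.
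\end{defn}

In computations with a factor we number its positions $1,2,\ldots$.

\begin{lem}\label{nec}
An $R_\beta$-module satisfying \eqref{ws} is sparse.
\end{lem}
\begin{proof}
For a factor $ii$ with $i$ even, \eqref{R2} reads $0=1$ on the weight space. For a factor $iii$ with $i$ odd, \eqref{R2} gives $\psi_1y_2^2-y_1^2\psi_1=y_2-y_1$. Thus $y_1=y_2$ on the weight space, and likewise $y_2=y_3$. Then $1=\psi_1y_2+y_1\psi_1=\psi_1y_3+y_3\psi_1=0$.
\end{proof}

\begin{lem}\label{local}
Let $N$ be a sparse $R_\beta$-module.
\begin{enumerate}
\item No weight of $N$ has a factor $iji$ with $a_{ij}=-1$.
\item If $a_{ij}=0$, replacing a factor $ij$ of $\ui$ by $ji$ preserves $\dim N_{\ui}$.
\item If $i$ is odd and $a_{ij}=-2$, replacing a factor $iiji$ of $\ui$ by $ijii$ preserves $\dim N_{\ui}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) the color $i$ is even, so $\psi_1$ and $\psi_2$ vanish on the weight space, while the right side of \eqref{R4} is $\tau_{ij}\ne0$. Part (2) follows from $\psi_1^2=1$.

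In (3) let $N'$ and $N''$ be the weight spaces with the factors $iiji$ and $ijii$. On $N'$ we have $\psi_1^2=0$ and $\psi_1y_2+y_1\psi_1=1$. So the kernel of $\psi_1$ equals its image, and $\psi_1$ has rank $\frac12\dim N'$. Likewise $\psi_3$ has rank $\frac12\dim N''$ on $N''$. As $N$ is sparse, $\psi_3N'=0$, and \eqref{R4} gives $\psi_2\psi_3\psi_2=\pm(y_2-y_4)$ on $N'$. Hence on $N'$
$$\psi_1\psi_2\psi_3\psi_2\psi_1=\pm\psi_1(y_2-y_4)\psi_1=\pm\psi_1.$$
The middle factor on the left acts on $N''$, so $\dim N'\le\dim N''$. In the same way $\psi_1N''=0$ gives $\psi_3\psi_2\psi_1\psi_2\psi_3=\pm\psi_3$ on $N''$, and the opposite inequality follows.
\end{proof}

The next lemma is standard (cf.\ \cite[\S5]{BK}). We recall the argument so that all colors are covered.

\begin{lem}\label{indep}
The characters of pairwise non-isomorphic irreducible sparse $R_\beta$-modules are linearly independent over $\mathbb Q$.
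\end{lem}
\begin{proof}
Use induction on $n$, and consider a relation with nonzero coefficients. Choose $i$ and a maximal $m\geq1$ such that some module $N$ in the relation has a weight ending in $i^m$. Let $e$ and $e'$ be the sums of the $e(\ui)$ with $\ui$ ending in $i^m$ and in $i^{m+1}$, respectively. A nontrivial shortest double coset representative for $S_{n-m}\times S_m$ sends $n-m$ to one of the last $m$ positions. So the PBW basis gives
$$eR_\beta e=R_{\beta'}\otimes R_{\{i^m\}}+eR_\beta e'R_\beta e$$
for the appropriate orbit $\beta'$. Since $e'$ kills all modules in the relation, the nonzero $eN$ are pairwise non-isomorphic irreducible $R_{\beta'}\otimes R_{\{i^m\}}$-modules.

Here $m\le2$. Every irreducible $R_{\{i^m\}}$-module contains a vector killed by the $y_k$. It is therefore a quotient of the $m$-dimensional module $L$ induced from that vector, and $L$ is irreducible of type \texttt{M} by \eqref{R2}. So the nonzero $eN$ are of the form $N'\boxtimes L$, with the $N'$ irreducible, sparse and pairwise non-isomorphic. The words ending in $i^m$ give a relation among the $\ch N'$, a contradiction.
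\end{proof}

\subsection{The weight constraints}
A \emph{letter} of a word is an occurrence of a color. We identify the $r$th occurrences of a given color in all words of $\beta$. An \emph{$i$-gap} is the factor strictly between two successive letters of color $i$. Its \emph{size} is the sum of the numbers $-a_{ij}$, taken over its letters, $j$ being the color of the letter.

Let $i$ be odd, so that all $i$-gaps have even size. Cut the sequence of letters of color $i$ at each gap of size greater than $2$, and call the pieces \emph{strings}. Two successive letters of color $i$ whose gap has size $0$ form a \emph{pair}. A pair is \emph{mobile} if its string has at least three letters.

\begin{defn}
A word is \emph{allowed} if it satisfies the following.
\begin{enumerate}
\item[(W1)] No string contains two pairs, whether they overlap or not.
\item[(W2)] After one letter is deleted from each mobile pair, every gap of an even color has size at least $2$.
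\end{enumerate}
\end{defn}

We use two kinds of \emph{moves}, each exchanging letters of colors $i,j$ in consecutive positions. The exchange is a \emph{commutation} if $a_{ij}=0$. It is a \emph{hop} if $i$ is odd, $a_{ij}=-2$, and the subword on $\{i,j\}$ changes by $iiji\leftrightarrow ijii$. Words related by a sequence of moves are \emph{equivalent}. As an odd color has only one neighbor, this is the equivalence generated by the replacements in Lemma~\ref{local}(2),(3).

\begin{lem}\label{invariance}
A word equivalent to an allowed word is allowed and has the same number of pairs. In the exceptional case, a word in the two odd colors is allowed if and only if all $k$ with $i_k=i_{k+1}$ have the same parity.
\end{lem}
\begin{proof}
A commutation changes the size of no gap. Outside the exceptional case, a hop exchanges the sizes $0$ and $2$ of two successive $i$-gaps. So it preserves the strings and the number of pairs in each. The only other gaps whose sizes may change belong to the even color $j$. But the subword on $\{i,j\}$ that remains after the deletions in (W2) does not change.

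In the exceptional case hops do not affect (W2), and it suffices to look at the subword on the two odd colors. The strings of one color are separated exactly by the pairs of the other. So (W1) says that successive pairs have different colors. Successive pairs starting at $k<l$ have different colors if and only if $l-k$ is even. Finally, a hop shifts one pair by two positions and fixes the others.
\end{proof}

From now on a \emph{class} is an equivalence class of allowed words. For a class $C$ put $[C]=\sum_{\ui\in C}\ui$.

\begin{prop}\label{span}
The character of a sparse $R_\beta$-module is a linear combination of the sums $[C]$ over classes $C\subseteq\beta$.
\end{prop}
\begin{proof}
By Lemma~\ref{local}, equivalent words have the same multiplicity. It remains to see that each weight is allowed.

If (W1) fails, there are two $i$-gaps of size $0$ separated only by $i$-gaps of size $2$. Moves make these two gaps successive, and commutations then produce a factor $iii$. So (W1) holds.

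Consider a $j$-gap with $j$ even. Its letters of an odd neighboring color lie in a single string, so there are at most two of them. If they form a mobile pair, commutations and a hop take one of them out of the gap. So if (W2) fails, some weight has a $j$-gap of size at most $1$. Commuting the ends of this gap inwards gives a factor $jj$, or a factor $jj'j$ with $a_{jj'}=-1$. Both are excluded.
\end{proof}

\section{Classification of irreducible weakly splittable modules}\label{sec:class}

In this section we attach an irreducible module $N(C)$ to each class $C\subseteq\beta$ and deduce the classification. Let $d$ be the number of pairs in a word of $C$.

\subsection{The general construction}\label{general}
Assume that we are not in the exceptional case, or that no odd color occurs in $C$. All words of $C$ then have the same strings. Number those which contain a pair $1,\ldots,d$, and call the pair in the $r$th string the $r$th pair. Let $\Lambda$ be the exterior algebra on odd generators $\theta_1,\ldots,\theta_d$.

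Let $K$ be the Clifford algebra with one odd generator $\kappa_{\sa\sfb}=\kappa_{\sfb\sa}$ of square $1$ for each set $\{\sa,\sfb\}$ of letters such that $\sa$ has an odd color and $\sfb$ has either the neighboring color or the other odd color. For all other letters $\sa,\sfb$ of distinct colors put $\kappa_{\sa\sfb}=1$. The superalgebra $\Lambda\otimes K$ acts on itself by left multiplication. It also has odd derivations $\partial_r$ with $\partial_r(\theta_{r'})=\delta_{rr'}$ and $\partial_r(K)=0$.

For $\ui\in C$ and letters $\sa,\sfb$ of distinct colors, define $\omega_{\sa\sfb}(\ui)=\omega_{\sfb\sa}(\ui)$ to be
\begin{itemize}
\item $\kappa_{\sa\sfb}$, if the two colors are not neighbors;
\item $\theta_r\kappa_{\sa\sfb}$, if they are neighbors, one letter belongs to the $r$th pair of $\ui$, and the other lies between two letters of the $r$th string;
\item $0$ otherwise.
\end{itemize}
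This element is odd if both colors are odd, and even otherwise. If $\sa,\sfb$ are in consecutive positions, it is nonzero exactly when exchanging them is a move.

Fix a word in $C$. For $\ui\in C$ let $\kappa_{\ui}$ be the product, in any order, of the $\kappa_{\sa\sfb}$ over all $\{\sa,\sfb\}$ whose order in $\ui$ differs from that in the fixed word. Set
$$N(C)=\bigoplus_{\ui\in C}N(C)_{\ui},\qquad N(C)_{\ui}=\Lambda\kappa_{\ui}.$$
Let $\sa,\sfb$ be the letters of $\ui$ in positions $k,k+1$. Define $y_k\colon N(C)_{\ui}\to N(C)_{\ui}$ and $\psi_k\colon N(C)_{\ui}\to N(C)_{s_k\ui}$ by
\begin{equation}\label{action}
\begin{aligned}
y_k&=\begin{cases}\theta_r&\text{if $\sa$ belongs to the $r$th pair},\\0&\text{if $\sa$ belongs to no pair},\end{cases}\\
\psi_k&=\begin{cases}\partial_r&\text{if $\{\sa,\sfb\}$ is the $r$th pair},\\ \omega_{\sa\sfb}(\ui)&\text{if }i_k\neq i_{k+1}.\end{cases}
\end{aligned}
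\end{equation}
The cases are exhaustive by (W2).

\begin{prop}\label{construction}
The formulas \eqref{action} make $N(C)$ an irreducible $R_\beta$-module of type \texttt{M}. It satisfies \eqref{ws}, and $\ch N(C)=2^d[C]$.
\end{prop}
\begin{proof}
Condition \eqref{ws} and the character are clear. We check the relations on $N(C)_{\ui}$.

The first relation in \eqref{R1} holds in $\Lambda$. For the second one and for \eqref{R2} we may assume $\psi_k\neq0$. If $\psi_k=\partial_r$, they follow from $\partial_r\theta_{r'}+\theta_{r'}\partial_r=\delta_{rr'}$. A commutation keeps all pairs, and $\kappa_{\sa\sfb}$ supercommutes with $\Lambda$. A hop in the $r$th string keeps the other pairs. Its operator $\theta_r\kappa_{\sa\sfb}$ commutes with their variables, and its product with $\theta_r$ on either side is zero. This proves \eqref{R1} and \eqref{R2}.

For the other relations we use the following observation.
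\begin{itemize}
\item[$(*)$] Suppose that a product of $\psi$'s, applied to $N(C)_{\ui}$, exchanges letters of distinct colors at every step. Then it acts as the product of the corresponding $\omega$'s, all evaluated at $\ui$.
\end{itemize}
Argue by induction on the number of steps. We may assume that the product of the earlier steps is nonzero, so that they are all moves. The value of $\omega_{\sa\sfb}$ for the last step can differ from $\omega_{\sa\sfb}(\ui)$ only if the two colors are neighbors and an earlier step was a hop in a string containing $\sa$ or $\sfb$, say the $r$th. In that case both values and the earlier product are divisible by $\theta_r$, so both products are zero. This proves $(*)$. We now omit $\ui$ from the notation.

If $i_k\ne i_{k+1}$, then $\psi_k^2=\omega_{\sa\sfb}^2$. This is $1$ if the colors are not neighbors. It is $0$ if they are, and then $Q_{i_ki_{k+1}}(y_k,y_{k+1})=0$ by \eqref{ws}. Also $\partial_r^2=0$. The elements $\omega$ belonging to different sets of letters supercommute, the $\partial_r$ anticommute, and $\partial_r$ supercommutes with $\omega_{\sa\sfb}$ when neither letter is in the $r$th pair. This gives \eqref{R3}.

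For \eqref{R4}, let $\sa,\sfb,\sfc$ be the letters in positions $k,k+1,k+2$. They do not all have the same color.

\emph{Case 1: the colors are distinct.} By $(*)$ the two terms on the left are the products of $\omega_{\sa\sfb},\omega_{\sa\sfc},\omega_{\sfb\sfc}$ in opposite orders. At most one of these is odd, since there are at most two odd colors. So the terms agree.

\emph{Case 2: the colors are $iij$.} Then $\{\sa,\sfb\}$ is a pair, say the $r$th. The two terms are the products of $\partial_r$ and $\omega_{\sa\sfc}\omega_{\sfb\sfc}$ in the two orders. The latter element is zero if $i,j$ are neighbors, and is an even element of $K$ otherwise. So the terms agree. The colors $jii$ are treated in the same way.

\emph{Case 3: the colors are $iji$ with $a_{ij}=0$.} Then $\{\sa,\sfc\}$ is a pair, say the $r$th. Both terms equal $(-1)^{|j|}\partial_r$, and the right side of \eqref{R4} is zero.

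\emph{Case 4: the colors are $iji$, where $i$ is odd and $a_{ij}=-2$.} Then $\sa$ and $\sfc$ lie in one string. If $\sa$ belongs to the $r$th pair, then
$$\psi_k\psi_{k+1}\psi_k=\theta_r\kappa_{\sa\sfb}\,\partial_r\,\theta_r\kappa_{\sa\sfb}=\theta_r\partial_r\theta_r=\theta_r=y_k.$$
If $\sa$ belongs to no pair, then $\psi_k\psi_{k+1}\psi_k=0=y_k$. Likewise $\psi_{k+1}\psi_k\psi_{k+1}=y_{k+2}$. The right side of \eqref{R4} is $y_{k+2}-y_k$, as required.

\emph{Case 5: the remaining colors $iji$.} Neither exchange is a move, so the left side vanishes. Indeed, if $i$ is even, each exchange produces a word that is not allowed. If $i$ is odd, then $a_{ij}=-4$ and there are no such hops. For even $i$ we have $a_{ij}\leq-2$ by (W2), so the right side is a polynomial in $y_k,y_{k+2}$ without constant term. For odd $i$ it is a multiple of $y_k^2+y_{k+2}^2$. In both cases it vanishes by \eqref{ws}.

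So $N(C)$ is a module. On $N(C)_{\ui}$ each $\theta_r$ is the action of some $y_k$. We obtain $\pm\partial_r$ by bringing the $r$th pair together by commutations, applying $\psi$, and commuting back. These operators generate $\operatorname{End}_\F(N(C)_{\ui})$. Every move gives a nonzero map between weight spaces, so $N(C)$ is irreducible even as an ungraded module.
\end{proof}

\subsection{The exceptional case}\label{exceptional}
Let $q^4=-1$. First assume that only the two odd colors occur in $C$, and fix $\ui\in C$. By Lemma~\ref{invariance} we can choose a residue $\epsilon$ modulo $2$ such that every pair of $\ui$ starts at a position $k\equiv\epsilon$. Call the sets $\{k,k+1\}$ with $1\le k<n$ and $k\equiv\epsilon$ \emph{sites}, and number them $1,\ldots,m$ from left to right. Put $t=m-d$.

A \emph{link} is a simple transposition joining two successive sites. The links have disjoint supports, and each exchanges letters of different colors. At each of its two sites a link creates a pair if there was none, and destroys it otherwise. So for each $S\subseteq\{1,\ldots,m\}$ with $|S|\equiv d\pmod 2$, links produce from $\ui$ exactly one word $\ui^S$ whose pairs occupy the sites in $S$. These words are allowed, and their hops are the links between an occupied and an unoccupied site. Thus
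$$C_j=\{\ui^S\mid |S|=d-2j\},\qquad 0\le j\le d/2,$$
are classes, with $C_0=C$ and $|C_j|=\binom m{d-2j}$.

For $h\ge t$ with $h\equiv t\pmod 2$, consider the Temperley-Lieb diagrams from $t$ points to $h$ points with $t$ through strands. For two such diagrams $E,E'$, let $\langle E,E'\rangle=1$ if $E'$ followed by the reflection of $E$ is the identity diagram on $t$ points with no closed loop. Otherwise let $\langle E,E'\rangle=0$. Denote by $g(h,t)$ the rank over $\F$ of this matrix. It is the Gram matrix of a Temperley-Lieb cell module at loop value $0$, and $g(t,t)=1$.

\begin{prop}\label{construction2}
There is an irreducible $R_\beta$-module $N(C)$ of type \texttt{M} which satisfies \eqref{ws} and has character
\begin{equation}\label{char2}
\ch N(C)=\sum_{0\le j\le d/2}2^{d-2j}\,g(t+2j,t)\,[C_j].
\end{equation}
\end{prop}
\begin{proof}
Let $P=\F[\xi,\eta]/(\xi^2,\eta^2)$ with $\xi$ odd and $\eta$ even, and put $\theta=\xi\eta$. Let $\partial$ be the odd linear map sending $\theta$ to $1$ and killing $1,\xi,\eta$. Let $\pi$ be the projection fixing $\xi,\eta$ and killing $1,\theta$. As operators on $P$,
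\begin{equation}\label{P}
\partial^2=\partial\xi\partial=\partial\eta\partial=0,\qquad
\partial\theta+\theta\partial=1-\pi,\qquad
\xi\partial\eta+\eta\partial\xi=\pi.
\end{equation}
We work in the supercommutative algebra $P^{\otimes m}$ and indicate tensor factors by subscripts. Let $A$ be the span of the monomials with $t$ more $\xi$'s than $\eta$'s. Give a monomial the weight $\ui^S$, where $S$ is the set of its tensor factors equal to $1$ or $\theta$. Note that $|S|\in\{d,d-2,\ldots\}$. Define
\begin{align*}
y_k=y_{k+1}&=\theta_r,\quad \psi_k=\partial_r&&\text{if $\{k,k+1\}$ is the site $r$},\\
\psi_k=\phi_r&:=\xi_r\eta_{r+1}-\xi_{r+1}\eta_r&&\text{if $s_k$ links the sites $r$ and $r+1$}.
\end{align*}
Any remaining generator involves an end position outside all sites, and we let it act by zero.

These operators are odd, preserve $A$, square to zero and act on weights as required. Relations \eqref{R1}--\eqref{R3} follow from supercommutativity, \eqref{P} and $\theta_r\phi_r=\theta_{r+1}\phi_r=0$. From \eqref{P} we also get
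\begin{gather*}
\partial_r\phi_r\partial_r=\partial_{r+1}\phi_r\partial_{r+1}=0,\\
\phi_r\partial_r\phi_r=-\theta_{r+1}\pi_r,\qquad
\phi_r\partial_{r+1}\phi_r=-\theta_r\pi_{r+1}.
\end{gather*}
Three consecutive positions $k,k+1,k+2$ contain exactly one site. The right side of \eqref{R4} is $y_k-y_{k+2}$ if this site is unoccupied, and zero otherwise. Since $\theta\pi=0$, the identities just displayed are \eqref{R4}. If one of the three positions lies in no site, both sides of \eqref{R4} vanish. So $A$ is an $R_\beta$-module satisfying \eqref{ws}.

We next find its submodules. Let $V_h$ be the span of the tensors of length $h$ in $\xi,\eta$ having $t$ more $\xi$'s than $\eta$'s. Then $V_h=0$ for $h<t$, and $\dim V_t=1$. Writing the $\theta$'s of each monomial on the left, we identify
$$A_{\ui^S}=\Lambda(\theta_r\mid r\in S)\otimes V_h,\qquad h=m-|S|.$$
The $\theta_r$ and $\partial_r$ with $r\in S$ generate all endomorphisms of the first factor. The operator $\phi_r$ is the tensor product of a nonzero map between the first factors and one of the following maps between the second factors. Here $v'$ and $v''$ are the parts of a tensor to the left and right of the sites $r,r+1$.
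\begin{itemize}
\item If exactly one of the two sites is occupied, the identity.
\item If both are, $v'\otimes v''\mapsto(-1)^{|v'|}v'\otimes(\xi\otimes\eta-\eta\otimes\xi)\otimes v''$.
\item If neither is, the map sending $v'\otimes\xi\otimes\eta\otimes v''$ and $v'\otimes\eta\otimes\xi\otimes v''$ to $(-1)^{|v'|}v'\otimes v''$ and killing the other basis tensors.
\end{itemize}
So the ungraded submodules of $A$ correspond to the families of subspaces of the $V_h$, $h\le m$, that are stable under the last two kinds of maps. They are all graded, since each $V_h$ is homogeneous. Hence all composition factors of $A$ have type \texttt{M}.

The two maps are cups and caps as in the odd Temperley-Lieb calculus of \cite{BE}. To remove their signs, let $\zeta^2=-1$ and multiply each basis tensor of $V_h$ by $\zeta^{\sum(h-b)}$, where $b$ runs over the positions of its $\xi$'s. In the new basis the two maps become nonzero multiples of the insertion of $\xi\otimes\eta-\zeta\,\eta\otimes\xi$ and of the contraction
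$$\xi\otimes\eta\mapsto\zeta,\qquad\eta\otimes\xi\mapsto1,\qquad\xi\otimes\xi,\ \eta\otimes\eta\mapsto0,$$
with no further signs. These satisfy both straightening identities, and a closed loop has value $0$. So Temperley-Lieb diagrams act on the spaces $V_h$.

Let $N(C)$ be the submodule generated by $V_t$, divided by its largest submodule with zero component in $V_t$. It is irreducible. Its component in degree $h$ is spanned by the images of $V_t$ under diagrams from $t$ to $h$ points, modulo the vectors killed by all diagrams from $h$ to $t$ points. Diagrams with fewer than $t$ through strands act by zero. So this component has dimension $g(h,t)$, which proves \eqref{char2}.
\end{proof}

Now let $C$ be an arbitrary class in the exceptional case. It consists of the shuffles of a class $C'\subseteq\beta'$ in the odd colors with a class $C''\subseteq\beta''$ in the even colors. Let $e$ be the sum of the $e(\ui)$ for which all odd letters come first. Then $R_\beta eR_\beta=R_\beta$ by \eqref{R3}, and $eR_\beta e\cong R_{\beta'}\otimes R_{\beta''}$ by the PBW basis. Define $N(C)$ by
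$$eN(C)=N(C')\boxtimes N(C''),$$
with $N(C'')$ as in \S\ref{general}. Commutations give isomorphisms between weight spaces which permute the $y_k$. So Proposition~\ref{construction2} holds for $C$, where $t$ is taken from $C'$ and $C_j$ is the class of shuffles of $C'_j$ with $C''$.

\begin{rem}
The ranks $g(h,t)$ are known. Clearly $g(h,0)=0$ for $h>0$. Let $p=0$ and $h=t+2j$. Then $g(h,t)=\binom hj-\binom h{j-1}$ for odd $t$, and $g(h,t)=g(h-1,t-1)$ for even $t>0$; see \cite{RS}. For $p>0$ see \cite{A,Sp}.
\end{rem}

\subsection{The classification}
Let $D(C)$ be the $\HH_n$-module that corresponds to $N(C)$ under Theorem~\ref{KKT}. We can now state our main result.

\begin{thm}\label{main}
Let $\HH_n$ be the degenerate affine Hecke-Clifford algebra, or the quantized one with $q^2\neq\pm1$.
\begin{enumerate}
\item For an irreducible $\HH_n$-module $M$ the following are equivalent:
\begin{enumerate}
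\item $M$ is weakly splittable;
\item no weight of $M$ has a factor $ii$ with $i$ even or $iii$ with $i$ odd;
\item all weights of $M$ are allowed;
\item $M\cong D(C)$ for some class $C$.
\end{enumerate}
The class in \textup{(d)} is unique. It consists of the weights of $M$ with the largest number of pairs.
\item Let the words of $C$ have $d$ pairs and $\gamma$ odd letters. Then $D(C)$ has type \texttt{M} if and only if $\gamma$ is even, and it is completely splittable if and only if $d=0$.
\item Outside the exceptional case, the weights of $D(C)$ are the words of $C$, and every weight space has dimension $2^{n+d-\lfloor\gamma/2\rfloor}$.
\item In the exceptional case, the weights of $D(C)$ lie in the classes $C_j$ of \S\ref{exceptional}, and for $\ui\in C_j$ we have
$$\dim D(C)_{\ui}=2^{n+d-2j-\lfloor\gamma/2\rfloor}\,g(t+2j,t).$$
\end{enumerate}
\end{thm}
\begin{proof}
In both constructions, all $y_k$ vanish on $N(C)$ if and only if $d=0$. Therefore Theorem~\ref{KKT} and Propositions~\ref{construction} and~\ref{construction2} give (2), (3), (4) and the uniqueness of $C$. They also show that (d) implies (a) and (c). By Lemma~\ref{nec}, (a) implies (b), and clearly (c) implies (b).

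Assume (b), and let $N$ be the sparse irreducible $R_\beta$-module corresponding to $M$. For each class $C\subseteq\beta$, the character of $N(C)$ is $2^d[C]$ plus a combination of sums over classes with fewer pairs. So these characters span the same $\mathbb Q$-space as the $[C]$. By Proposition~\ref{span} this space contains $\ch N$. Lemma~\ref{indep} now forces $N\cong N(C)$ for some $C$, which is (d).
\end{proof}

\begin{cor}
Wan's conjecture \cite[Conjecture 7.9]{Wa} holds for all $n$ and all $p\neq2$.
\end{cor}
\begin{proof}
The conjecture asserts that the necessary conditions of \cite[Proposition 7.7]{Wa} on the weights of an irreducible integral module force all $x_k^2$ to act semisimply. The second and third of these conditions together are condition (b) of Theorem~\ref{main}.
\end{proof}

\section{An explicit list in the integral case}\label{sec:list}

In this section we express the new classes through the completely splittable ones. Let $\HH_n$ be degenerate. Put $\ell=(p-1)/2$ if $p>0$, and $\ell=\infty$ if $p=0$. We use only the integral colors $j(j+1)$ with $0\le j\le\ell$, and we denote such a color by $j$. The only odd color is $0$. The neighbors of $j$ are those of $j\pm1$ that lie in this range, and $a_{j,j-1}=-1$. Moreover $a_{j,j+1}=-1$, except that $a_{01}=a_{\ell-1,\ell}=-2$ for $\ell\geq2$ and $a_{01}=-4$ for $\ell=1$.

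By Theorem~\ref{main}, the classes $B$ without pairs are the weight sets of the irreducible completely splittable modules. In \cite[\S5]{Wa} they are indexed by placed skew shifted Young diagrams, and $|B|$ is given as a number of tableaux. Put
$$v_u=u\cdots1\,0\,0\,1\cdots u,\qquad w_u=u\,(u+1)\cdots\ell\cdots(u+1)\,u,$$
the latter only for $\ell<\infty$. A \emph{zigzag} is a factor of the word $\cdots w_0w_0w_0\cdots$, which has period $p$. Zigzags are allowed and admit no moves. Words of these shapes also occur among the fully commutative elements of Coxeter groups \cite{BJN}.

\begin{lem}\label{peak}
Suppose that $1\le j<\ell$ and that a $j$-gap $G$ of an allowed word contains no $j-1$. Then $\ell<\infty$, and the letters greater than $j$ in $G$ spell $w_{j+1}$. Moreover, on either side of $G$, no letter greater than $j$ occurs between the bounding letter $j$ and the next $j$ or the end of the word.
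\end{lem}
\begin{proof}
The last assertion follows from the preceding one. Indeed, the nearest such letter $j'$ would close a $j'$-gap containing one $j'-1$ and no $j'+1$, against (W2).

We now use induction on the length of $G$. If $j=\ell-1$, then (W2) shows that $G$ contains exactly one $\ell$. Otherwise $G$ contains at least two letters $j+1$, and the lemma applies to each $(j+1)$-gap inside $G$. By its last assertion there is only one such gap, and no letter greater than $j+1$ lies in $G$ outside it. So the letters greater than $j$ in $G$ spell $(j+1)\,w_{j+2}\,(j+1)$.
\end{proof}

\begin{lem}\label{zigzag}
If $p>0$, an allowed word that has a zigzag of length $p$ as a factor is a zigzag. For any $p$, an allowed word with more than one string is a zigzag having $w_0$ as a factor.
\end{lem}
\begin{proof}
Let $Z$ be a zigzag factor of length $p$. It contains every color. By symmetry it suffices to show that the letter $j$ following $Z$ continues the zigzag. Suppose that it does not.

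Let $j\geq1$. Each $j$-gap of the periodic word has size $2$ and ends with a neighbor of $j$. So our letter closes a gap of size at most $1$, against (W2). Now let $j=0$. Then either $Z$ ends in $00$, against (W1), or $\ell\geq2$ and $Z$ ends in $100$ followed by a nonempty proper initial part of $w_1$. In the latter case this pair is mobile, and the factor $1001$ violates (W2).

If there are two strings, some $0$-gap has size at least $4$. If $\ell=1$, this gap is a single $1$. If $\ell\geq2$, it contains at least two letters $1$, and it equals $w_1$ by Lemma~\ref{peak}. So $w_0$ is a factor, and the first assertion applies.
\end{proof}

\begin{thm}\label{list}
The irreducible integral weakly splittable modules that are not completely splittable are the $D(C)$ for the following classes $C$ of words of length $n$, and each occurs once.
\begin{enumerate}
\item $C$ consists of one of the $p$ zigzags of length $n$, where $n>p>0$.
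\item $C$ arises from a class $B$ without pairs, whose least color $u$ occurs exactly once and satisfies $u<\ell$, by substituting $v_u$ for $u$.
\item $C$ arises from a class $B\neq\{w_0\}$ without pairs and with at least two zeros, by substituting $00$ for one of the zeros.
\end{enumerate}
\end{thm}
\begin{proof}
The words in (1) and (2) are allowed and contain a pair. The same is true in (3), because $B$ has a single string by Lemma~\ref{zigzag}.

Conversely, let $\ui$ be allowed and contain a pair, and suppose that its class is not in (1). By Lemma~\ref{zigzag} it has one string, hence one pair. If the pair is mobile, deleting one of its letters shows that we are in case (3).

Otherwise $\ui$ has exactly two zeros. Take $u$ maximal such that the letters $\le u$ spell $v_u$ and no $u+1$ lies between the two letters $u$; the value $u=0$ qualifies. After commutations $v_u$ is a factor, and so $u<\ell$ by Lemma~\ref{zigzag}. Replace this factor by $u$. The result has no pair. It is allowed, so that we are in case (2), unless $v_u$ lies in a $(u+1)$-gap $G$ containing no $u+2$.

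Suppose that there is such a $G$. By the maximality of $u$ there is a third letter $u+1$. So another $(u+1)$-gap adjoins $G$, say on the right. It contains no letter $\le u$, so $u+1<\ell$ by (W2). By Lemma~\ref{peak} it equals $w_{u+2}$, and $G=v_u$. Thus the zigzag $(u+1)\,v_u\,w_{u+1}$ of length $p+1$ is a factor. By Lemma~\ref{zigzag} this contradicts our assumption.

It remains to exclude repetitions. Only the classes in (3) have a mobile pair. In (2), property (W2) for $B$ shows that there is no gap $G$ as above, so $u$ is the maximal value just defined. If a word in (2) is a zigzag, it follows that $v_u$ stands at one of its ends, so its length is at most that of $v_uw_{u+1}$, namely $p$. Finally, two words are related by commutations if and only if their subwords on each set $\{j,j+1\}$ agree. There are no hops in (2), and in (3) hops only change which zero is doubled. So $B$ and $C$ determine each other.
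\end{proof}

In case (2) the dimension of $D(C)$ is $2^n|C|$. The words of $B$ are the linear extensions of a partial order on its letters, and $|C|$ is the number of linear extensions after the letter $u$ has been replaced by a chain of $2u+2$ elements. In case (3) the dimension reduces to tableau numbers. Let $0B$ be the class of $0\uj$, for $\uj\in B$, if this word has no pair, and let $0B$ be empty otherwise. Define $B0$ in the same way.

\begin{prop}
In case \textup{(3)} of Theorem~\ref{list}, if the words of $C$ have $\gamma$ zeros, then
$$\dim D(C)=2^{n-\lfloor\gamma/2\rfloor}\bigl(n|B|-|0B|-|B0|\bigr).$$
\end{prop}
\begin{proof}
In a word of $B$ each $0$-gap contains exactly one $1$. At most one $1$ precedes the first zero, since otherwise the $1$-gap containing this zero would have size $1$ by Lemma~\ref{peak}. The same holds at the other end. Insert a zero in each of the $n$ places in each word of $B$. This produces every word of $C$ twice, every word of $0B$ and $B0$ once, and nothing else. So $2|C|=n|B|-|0B|-|B0|$, and Theorem~\ref{main}(3) applies with $d=1$.
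\end{proof}

\begin{example}
Let $p\neq3$. The shifted diagram $(3,2)$ gives $B=\{01021,01201\}$, with $|0B|=0$ and $|B0|=2$. Then
$$C=\{001021,\ 001201,\ 010021,\ 010201,\ 012001\},$$
and $D(C)$ is an irreducible $\HH_6$-module of type \texttt{Q} and dimension $320$.
\end{example}

\begin{cor}
If $p>0$ and $n>1+(p+1)(p+3)/8$, then $\HH_n$ has exactly $p$ irreducible integral weakly splittable modules.
\end{cor}
\begin{proof}
In an allowed word, a $j$-gap with $j\geq1$ and without $j+1$ contains a $(j-1)$-gap without $j$, and so eventually a pair. Hence in a word without pairs every $j$-gap contains $j+1$, and the color $j$ occurs at most $\ell+1-j$ times. This bound persists in case (2) of Theorem~\ref{list}, and case (3) adds one letter. As $\sum_j(\ell+1-j)=(p+1)(p+3)/8$, only case (1) remains.
\end{proof}

\begin{rem}
This section uses only the Cartan matrix. It therefore applies to the colors $\sz(q^{2j+1})$ in the quantum case, if $q^2$ has odd order, which then replaces $p$, or infinite order, which corresponds to $p=0$.
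\end{rem}

\section{Weakly splittable representations of finite Hecke-Clifford algebras}\label{sec:fin}

We keep the notation of Section~\ref{sec:list}. The finite Hecke-Clifford algebra $\mathcal Y_n=\mathcal C_n\rtimes\F S_n$ is the quotient of the degenerate algebra $\HH_n$ by the ideal generated by $x_1$. The images $L_k$ of the $x_k$ are its Jucys-Murphy elements, and all its modules are integral; see \cite[\S6]{Wa}. On the module induced from the trivial $\F S_n$-module, $L_k^2$ acts by $k(k-1)$. The composition factors of this module are isomorphic to one another, and each is called the \emph{basic spin module} \cite[\S9]{BK}.

\begin{thm}\label{finite}
The elements $L_1^2,\ldots,L_n^2$ act semisimply on an irreducible $\mathcal Y_n$-module if and only if it is completely splittable or it is the basic spin module. The latter fails to be completely splittable exactly when $n>p>0$.
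\end{thm}
\begin{proof}
The only weight of the basic spin module is $0\,1\cdots(n-1)$ if $p=0$, and the initial part of length $n$ of $w_0w_0\cdots$ if $p>0$. This word is allowed, and it has a pair exactly when $n>p>0$. The assertions about this module follow from Theorem~\ref{main}.

By Theorem~\ref{KKT}(1) and \eqref{action}, $x_1$ kills $D(C)$ if and only if every word of $C$ begins with a zero that belongs to no pair. Each class in cases (2) and (3) of Theorem~\ref{list} has a word whose first zero belongs to a pair. In case (1), the condition singles out the zigzag beginning with $01$, which is the weight of the basic spin module.
\end{proof}

The completely splittable $\mathcal Y_n$-modules are listed in \cite[\S6]{Wa}. Under the isomorphism $\mathcal Y_n\cong\mathcal C_n\otimes\F S_n^-$, the element $L_k^2$ becomes a nonzero multiple of the square of the $k$th odd Jucys-Murphy element of the spin symmetric group algebra \cite[Chapter 13]{K2}. So Theorem~\ref{finite} also determines the irreducible spin representations of $S_n$ on which these squares are diagonalizable.

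\begin{thebibliography}{BJN}

\bibitem[A]{A} H. H. Andersen, \emph{Simple modules for Temperley-Lieb algebras and related algebras}, arXiv:1709.00248.

\bibitem[BJN]{BJN} R. Biagioli, F. Jouhet and P. Nadeau, \emph{Fully commutative elements in finite and affine Coxeter groups}, Monatsh. Math. \textbf{178} (2015), 1--37.

\bibitem[BE]{BE} J. Brundan and A. Ellis, \emph{Monoidal supercategories}, Comm. Math. Phys. \textbf{351} (2017), 1045--1089.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Hecke-Clifford superalgebras, crystals of type $A^{(2)}_{2l}$ and modular branching rules for $\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[CW]{CW} M. Chen and J. Wan, \emph{Representations of Hecke-Clifford superalgebras at roots of unity}, arXiv:2605.11778.

\bibitem[C]{C} I. Cherednik, \emph{Special bases of irreducible representations of a degenerate affine Hecke algebra}, Funct. Anal. Appl. \textbf{20} (1986), 76--78.

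\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, \emph{Degenerate affine Hecke-Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. \textbf{268} (2011), 1091--1158.

\bibitem[JN]{JN} A. Jones and M. Nazarov, \emph{Affine Sergeev algebra and $q$-analogues of the Young symmetrizers for projective representations of the symmetric group}, Proc. London Math. Soc. \textbf{78} (1999), 481--512.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. \textbf{711} (2016), 1--54.

\bibitem[K1]{K1} A. Kleshchev, \emph{Completely splittable representations of symmetric groups}, J. Algebra \textbf{181} (1996), 584--592.

\bibitem[K2]{K2} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[KL]{KL} A. Kleshchev and M. Livesey, \emph{RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras}, arXiv:2201.06870.

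\bibitem[KR]{KR} A. Kleshchev and A. Ram, \emph{Homogeneous representations of Khovanov-Lauda algebras}, J. Eur. Math. Soc. \textbf{12} (2010), 1293--1306.

\bibitem[Le]{Le} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. \textbf{246} (2004), 691--732.

\bibitem[N]{N} M. Nazarov, \emph{Young's symmetrizers for projective representations of the symmetric group}, Adv. Math. \textbf{127} (1997), 190--257.

\bibitem[Ra]{Ra} A. Ram, \emph{Skew shape representations are irreducible}, Contemp. Math. \textbf{325} (2003), 161--189.

\bibitem[RS]{RS} D. Ridout and Y. Saint-Aubin, \emph{Standard modules, induction and the structure of the Temperley-Lieb algebra}, arXiv:1204.4505.

\bibitem[Ru]{Ru} O. Ruff, \emph{Completely splittable representations of symmetric groups and affine Hecke algebras}, J. Algebra \textbf{305} (2006), 1197--1211.

\bibitem[SW]{SW} L. Shi and J. Wan, \emph{On representation theory of cyclotomic Hecke-Clifford algebras}, preprint, 2025.

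\bibitem[Sp]{Sp} R. A. Spencer, \emph{The modular Temperley-Lieb algebra}, arXiv:2011.01328.

\bibitem[Wa]{Wa} J. Wan, \emph{Completely splittable representations of affine Hecke-Clifford algebras}, J. Algebraic Combin. \textbf{32} (2010), 15--58; arXiv:0904.1158.

\end{thebibliography}
\end{document}
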